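\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\Fq{\mathbb F_q}
\def\Sp{{\rm Sp}}
\def\SL{{\rm SL}}
\def\<{\langle}
\def\>{\rangle}

\title{Generalized ovoids and spreads of symplectic dual polar spaces of odd rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every odd prime power $q$ and every odd $r\ge 3$, the symplectic dual polar space $DW(2r-1,q)$ has a spread. Equivalently, $W(2r-1,q)$ has an $(r,r-1)$-ovoid in the sense of D'haeseleer, Ihringer and Schmidt. This settles the existence problem in odd rank, where examples were available only for $q$ even. The number of inequivalent examples grows doubly exponentially with $r$. We describe the examples of rank three geometrically, and we also construct $(5,2)$-ovoids of $Q^+(9,q)$ whenever $Q^+(7,q)$ has an ovoid.
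\end{abstract}

\section{Introduction}

Let $\cP$ be a finite classical polar space of rank $r$. All dimensions in this paper are vector space dimensions, and subspaces of dimension $1,2,3,4$ are called {\em points}, {\em lines}, {\em planes} and {\em solids}. The $r$-dimensional subspaces of $\cP$ are its {\em generators}. A {\em generalized ovoid} of $\cP$ is a set $\cO$ of nonzero subspaces of $\cP$ such that each generator contains exactly one member of $\cO$. If all members have dimension $k$, then $\cO$ is an {\em $(r,k)$-ovoid}. Thus an $(r,1)$-ovoid is an ovoid in the usual sense \cite{thas}, and the set of all generators is the only $(r,r)$-ovoid.

The first non-trivial case, $k=r-1$, has a second meaning. The {\em dual polar space} of $\cP$ has the generators of $\cP$ as points and the $(r-1)$-dimensional subspaces of $\cP$ as lines. An $(r,r-1)$-ovoid is the same thing as a {\em spread} of this geometry, that is, a partition of its points into lines. It is also the same thing as a partition of the dual polar graph \cite[Section 9.4]{bcn} into maximal cliques.

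Generalized ovoids were introduced by D'haeseleer, Ihringer and Schmidt \cite{dis} as a $q$-analogue of the partitions of a hypercube into subcubes. Extending a theorem of Blokhuis and Moorhouse \cite{bm}, they showed that $(r,k)$-ovoids do not exist if $r$ is large in terms of $k$ and the characteristic. In the opposite direction, they observed that suitable hyperplane sections give $(r,r-1)$-ovoids of $Q^+(2r-1,q)$, $H(2r-1,q^2)$ and $Q(2r,q)$. They suggested that $(r,k)$-ovoids exist when $r-k$ is small, and pointed out the lack of constructions. Bamberg, Giudici, Lansdown and Royle \cite{bglr} noted that such objects make the collineation group of $\cP$ non-separating on $k$-dimensional subspaces.

Consider the symplectic polar space $W(2r-1,q)$ and its dual polar space $DW(2r-1,q)$. If $q$ is even, then $W(2r-1,q)$ is isomorphic to $Q(2r,q)$ and the construction by hyperplane sections applies. If $q$ is odd it does not, because every hyperplane contains generators. In rank two there is a real obstruction: $W(3,q)$ has an ovoid only when $q$ is even \cite[3.4.1]{pt}. The only symplectic example of odd order listed in \cite{dis} is a generalized ovoid of $W(5,3)$ which mixes points, lines and planes. As far as we know, no $(r,k)$-ovoid with $k<r$ has been found in any $W(2r-1,q)$ with $q$ odd.

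In this paper we show that $W(2r-1,q)$ has an $(r,r-1)$-ovoid for all odd $q$ and all odd $r\ge3$. We do not decide the case where $q$ is odd and $r\geq 4$ is even. In Remark \ref{rem_even} we reduce it to a question about lines.

Let $V$ be a {\em symplectic space} of dimension $2n$ over $\Fq$, that is, a vector space with a non-degenerate alternating form $\beta$. We write $\cG_k(V)$ for the set of its totally isotropic $k$-dimensional subspaces. A line which is not totally isotropic is {\em hyperbolic}, and a {\em hyperbolic spread} of $V$ is a partition of the points of $V$ into hyperbolic lines. If $K\in\cG_{k-1}(V)$ and $m$ is a hyperbolic line contained in $K^\perp$, then $K\cap m=0$ and
\[
[K,m]=\{K\oplus P:\ P\text{ a point of }m\}
\]
consists of $q+1$ elements of $\cG_k(V)$. We call it a {\em hyperbolic pencil} with {\em vertex} $K$. For $k=1$ this is the point set of a hyperbolic line. For $k=n$ we have $K^\perp=K\oplus m$, and $[K,m]$ is the set of all generators on $K$. Hence the $(n,n-1)$-ovoids correspond to the partitions of $\cG_n(V)$ into hyperbolic pencils. We obtain them by partitioning $\cG_k(V)$ for all odd $k$ at once.

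The paper is arranged as follows. In Section \ref{sec_2} we obtain hyperbolic spreads from the replacement of norm classes due to Andr\'e \cite{andre}. In Section \ref{sec_3} we lift them to partitions of $\cG_k(V)$ for odd $k$ (Theorem \ref{th_pencils}), and we deduce the main result (Theorem \ref{th_main}). In Section \ref{sec_4} we describe and characterize the examples of rank three (Theorem \ref{th_three}). In Section \ref{sec_5} we use a similar decomposition to construct $(5,2)$-ovoids of $Q^+(9,q)$ (Theorem \ref{th_five}).

\section{Hyperbolic spreads from norm classes}\label{sec_2}

In Sections \ref{sec_2}--\ref{sec_4}, $q$ is odd. Let $F=\mathbb F_{q^2}$, let $N(x)=x^{q+1}$ be the norm from $F$ onto $\Fq$, and fix $\varepsilon\in F^*$ with $\varepsilon^q=-\varepsilon$. Then
\[
f(x,x')=\varepsilon\,(x{x'}^{q}-x^qx')
\]
is a non-degenerate alternating form on the $\Fq$-space $F$, and
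\begin{equation}\label{eq_scale}
f(ax,ax')=N(a)f(x,x'),\qquad f(x^q,{x'}^q)=-f(x,x')
\end{equation}
for all $a,x,x'\in F$. We make $F\times F$ into a $4$-dimensional symplectic space over $\Fq$ by setting
\[
\beta\big((x,y),(x',y')\big)=f(x,x')-f(y,y').
\]
The lines $X=F\times 0$ and $Y=0\times F$ are hyperbolic, and $Y=X^\perp$.

For $a\in F^*$ put
\[
L_a=\{(x,ax):x\in F\},\qquad L'_a=\{(x,ax^q):x\in F\},
\]
and for $c\in\Fq^*$ put
\[
\cR_c=\{L_a:N(a)=c\},\qquad \cR'_c=\{L'_a:N(a)=c\}.
\]
The sets $\cR_c$ and $\cR_c'$ are disjoint, since $L_a$ is an $F$-subspace and $L'_a$ is not.

\begin{lemma}\label{lem_norm}
Let $c\in\Fq^*$.
\begin{itemize}
\item[i)] Each of $\cR_c$ and $\cR'_c$ partitions the set of points $\<(x,y)\>$ with $x\neq0$ and $N(y)=cN(x)$.
\item[ii)] The lines of $\cR_c$ are hyperbolic if $c\ne1$, and totally isotropic if $c=1$. The lines of $\cR'_c$ are hyperbolic if $c\ne-1$, and totally isotropic if $c=-1$.
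\end{itemize}
\end{lemma}

\begin{proof}
i) A vector $(x,y)$ with $xy\neq 0$ lies on $L_a$ only for $a=y/x$, and on $L'_a$ only for $a=y/x^q$. Both elements have norm $N(y)/N(x)$.

ii) By (\ref{eq_scale}), the restriction of $\beta$ to $L_a$ is $(1-N(a))f(x,x')$, and its restriction to $L'_a$ is $(1+N(a))f(x,x')$.
\end{proof}

For a subset $I$ of $\Fq^*$, let
\[
\cS_I=\{X,Y\}\ \cup\bigcup_{c\in\Fq^*\setminus I}\cR_c\ \cup\ \bigcup_{c\in I}\cR'_c .
\]
These are the spreads of Andr\'e \cite{andre}. The set $\cS_\emptyset$ is the regular spread, and $\cS_{\{1\}}$ is a Hall spread. All we have to do is to choose $I$ according to the form. Put
\[
t=\max\{2,\,2^{q-3}\}.
\]

\begin{proposition}\label{prop_solid}
Let $m\perp H$ be the orthogonal sum of two hyperbolic lines. Then $m\perp H$ has at least $t$ hyperbolic spreads which contain both $m$ and $H$.
\end{proposition}

\begin{proof}
Any two hyperbolic lines are isometric, so we may take $m=X$ and $H=Y$. By Lemma \ref{lem_norm}, $\cS_I$ is a spread, and it is hyperbolic if $1\in I$ and $-1\notin I$. Since $q$ is odd, there are $2^{q-3}\ge1$ such sets $I$, and they give distinct spreads.

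To get a second spread when $q=3$, apply to $\cS_{\{1\}}$ an isometry which is a non-trivial transvection on $X$ and the identity on $Y$. It fixes $X$ and $Y$, and it maps $L'_1$ to a different line which meets $L'_1$. Hence it moves $\cS_{\{1\}}$.
\end{proof}

\begin{lemma}\label{lem_points}
Let $V=V'\perp H$, where $H$ is a hyperbolic line and $V'$ is a symplectic space, possibly zero. Then the points of $V$ outside $V'$ can be partitioned into hyperbolic lines, and $V$ has a hyperbolic spread.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $V'=0$, take $\{H\}$. Otherwise $V'$ has a hyperbolic spread $\cS$ by induction. For each $m\in\cS$, use Proposition \ref{prop_solid} to choose a hyperbolic spread $\cS(m)$ of $m\perp H$ which contains $m$ and $H$.

A point $\<v+h\>$ with $0\ne v\in V'$ and $0\ne h\in H$ lies in $m\perp H$ for exactly one $m\in\cS$, and then it lies on exactly one line of $\cS(m)\setminus\{m,H\}$. These lines contain no point of $V'$ or of $H$. Therefore
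\[
\{H\}\cup\bigcup_{m\in\cS}\big(\cS(m)\setminus\{m,H\}\big)
\]
partitions the points outside $V'$. Its union with $\cS$ is a hyperbolic spread of $V$.
\end{proof}

\section{The partitions into hyperbolic pencils}\label{sec_3}

Let $V$ be a symplectic space of dimension $2n$, and let $1\le k\le n$. Fix a decomposition $V=V'\perp H$ with $H$ a hyperbolic line, and put
\[
\cG_{k,j}=\{U\in\cG_k(V):\dim(U\cap V')=j\}.
\]
As $V'$ has codimension two,
\begin{equation}\label{eq_strata}
\cG_k(V)=\cG_{k,k}\cup\cG_{k,k-1}\cup\cG_{k,k-2},
\end{equation}
and the union is disjoint. The set $\cG_{k,j}$ is empty if $j<0$ or $j>n-1$. We treat the middle term by keeping $U\cap V'$ fixed along each pencil, and the other two terms by letting it move.

\begin{lemma}\label{lem_middle}
The set $\cG_{k,k-1}$ can be partitioned into hyperbolic pencils.
\end{lemma}

\begin{proof}
Fix $A\in\cG_{k-1}(V')$, and let $D$ be a complement of $A$ in $A^\perp\cap V'$. Then $D$ is a symplectic space of dimension $2(n-k)$, and $A^\perp=A\oplus(D\perp H)$. The elements of $\cG_k(V)$ containing $A$ are the spaces $A\oplus P$, where $P$ is a uniquely determined point of $D\perp H$. Moreover, $(A\oplus P)\cap V'=A$ if and only if $P$ is not in $D$.

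By Lemma \ref{lem_points}, the points of $D\perp H$ outside $D$ can be partitioned into hyperbolic lines $m$. The pencils $[A,m]$ then partition the set of all $U\in\cG_k(V)$ with $U\cap V'=A$. Now let $A$ run through $\cG_{k-1}(V')$.
\end{proof}

For a hyperbolic pencil $[A,m]$ of $\cG_j(V')$, with $1\le j\le k$, put
\[
\cK(A,m)=\{K\in\cG_{k-1}(V):\ K\subseteq m^\perp,\ K\cap V'=A\}.
\]

\begin{lemma}\label{lem_lift}
The hyperbolic pencils $[K,m]$, with $K\in\cK(A,m)$, partition the set of all $U\in\cG_k(V)$ such that $U\cap V'\in[A,m]$. In particular, if $\cG_j(V')$ can be partitioned into hyperbolic pencils, then so can $\cG_{k,j}$.
\end{lemma}

\begin{proof}
Let $K\in\cK(A,m)$ and let $P$ be a point of $m$. Since $P\subseteq V'$, we have
\begin{equation}\label{eq_trace}
(K\oplus P)\cap V'=(K\cap V')\oplus P=A\oplus P .
\end{equation}
So every member of $[K,m]$ belongs to the stated set.

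Conversely, let $U\in\cG_k(V)$ with $U\cap V'=A\oplus P$, where $P$ is a point of $m$. Then
\[
P\subseteq U\subseteq P^\perp=m^\perp\oplus P,
\]
so $U=K\oplus P$ with $K=U\cap m^\perp$. As $A\subseteq m^\perp$ and $P\cap m^\perp=0$, we get
\[
K\cap V'=(A\oplus P)\cap m^\perp=A .
\]
Thus $K\in\cK(A,m)$ and $U\in[K,m]$. If also $U\in[K',m]$ with $K'\in\cK(A,m)$, then $K'\subseteq U\cap m^\perp=K$, and so $K'=K$.

For the last statement, apply the first one to each pencil of a partition of $\cG_j(V')$.
\end{proof}

\begin{theorem}\label{th_pencils}
Let $q$ be an odd prime power and let $V$ be a symplectic space of dimension $2n$ over $\Fq$. For every odd $k$ with $1\le k\le n$, the set $\cG_k(V)$ can be partitioned into hyperbolic pencils.
\end{theorem}

\begin{proof}
We use induction on $n$ and the decomposition (\ref{eq_strata}). The set $\cG_{k,k-1}$ has the required partition by Lemma \ref{lem_middle}. If $n=1$, the other two sets are empty. In general, let $j\in\{k,k-2\}$ and suppose that $\cG_{k,j}$ is not empty. Then $j$ is odd and $1\le j\le n-1$. By induction $\cG_j(V')$ can be partitioned into hyperbolic pencils, and by Lemma \ref{lem_lift} so can $\cG_{k,j}$.
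\end{proof}

We can now prove the main result.

\begin{theorem}\label{th_main}
Let $q$ be an odd prime power and let $r\ge3$ be odd. Then $W(2r-1,q)$ has an $(r,r-1)$-ovoid; equivalently, $DW(2r-1,q)$ has a spread. There are at least $t^g$ of them, where
\[
t=\max\{2,2^{q-3}\},\qquad g=\frac{q^{r-2}-1}{q-1}\,\prod_{i=2}^{r-2}(q^i+1)\ \ge\ q^{(r-3)(r+2)/2},
\]
and at least $t^g/q^{2r^2+r+1}$ of them are pairwise inequivalent.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th_pencils} with $k=n=r$. The vertices of the pencils form an $(r,r-1)$-ovoid.

For the count, note that the part $\cG_{r,r-2}$ is handled by lifting an arbitrary partition $\Pi$ of $\cG_{r-2}(V')$ into hyperbolic pencils. We claim that $\Pi$ can be recovered from the result. Let $[A,m]\in\Pi$. Then $(A\oplus m)^\perp\cap V'=A\oplus m'$ for a hyperbolic line $m'$. Choose a linear map $\gamma:H\to m'$ which multiplies the form by $-1$. The space $A\oplus\{h+\gamma(h):h\in H\}$ belongs to $\cK(A,m)$, so $\cK(A,m)$ is not empty. By (\ref{eq_trace}), the pencils of $\Pi$ are exactly the images of the lifted pencils under $U\mapsto U\cap V'$. This proves the claim.

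It remains to count the partitions $\Pi$. Write $V'=V''\perp H'$ with $H'$ a hyperbolic line, and construct $\Pi$ as in Theorem \ref{th_pencils}. In Lemma \ref{lem_middle}, applied to $V'$ with $k=r-2$, the space $D$ is a hyperbolic line. So, for each $A\in\cG_{r-3}(V'')$, we may use any hyperbolic spread of $D\perp H'$ containing $D$ and $H'$, with $D$ removed. By Proposition \ref{prop_solid} there are at least $t$ choices for each $A$. The choices are independent, and different choices give different partitions. Since $\dim V''=2(r-2)$, we have $|\cG_{r-3}(V'')|=g$ by \cite[Lemma 9.4.1]{bcn}. This gives $t^g$ examples.

Finally, if $q=p^e$ with $p$ prime, the collineation group of $W(2r-1,q)$ has order $e\,|\Sp(2r,q)|<q^{2r^2+r+1}$.
\end{proof}

Together with the hyperplane sections of \cite{dis} for $q$ even, this gives the following.

\begin{corollary}
If $r\ge3$ is odd, then $DW(2r-1,q)$ has a spread for every prime power $q$.
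\end{corollary}

\begin{remark}\label{rem_even}
Theorem \ref{th_pencils} is false for $k=n=2$, because $W(3,q)$ has no ovoid for $q$ odd. Suppose that, for a given odd $q$, the totally isotropic lines of $W(2n-1,q)$ can be partitioned into hyperbolic pencils for all $n\ge3$. The induction in the proof of Theorem \ref{th_pencils} then covers every pair $(k,n)$ with $k\ge4$ even, since it never meets the pair $(2,2)$. So $DW(2r-1,q)$ would have a spread for all even $r\ge4$. We do not know whether the supposition holds.
\end{remark}

\section{A geometric description in rank three}\label{sec_4}

Let $V=V'\perp H$ have dimension $6$, so that $V'$ is a solid. For a hyperbolic line $m$ of $V'$, put $m'=m^\perp\cap V'$. Then $m^\perp=m'\perp H$ is a solid through $H$. Let $\cK_m$ be the set of totally isotropic lines of $m^\perp$ which are skew to $H$.

A totally isotropic line of $m'\perp H$ which meets one of $m'$ and $H$ meets the other as well. Hence $\cK_m$ is the set $\cK(0,m)$ of Section \ref{sec_3}, and it consists of the lines
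\begin{equation}\label{eq_graph}
\{h+\gamma(h):h\in H\},
\end{equation}
where $\gamma:H\to m'$ is linear and multiplies the form by $-1$. The group $\Sp(H)\cong\SL(2,q)$, acting trivially on $V'$, permutes these lines regularly. In particular $|\cK_m|=q^3-q$.

For a set $\cS$ of hyperbolic lines of $V'$, put
\[
\cO_\cS=\cG_2(V')\cup\bigcup_{m\in\cS}\cK_m .
\]

\begin{theorem}\label{th_three}
The set $\cO_\cS$ is a $(3,2)$-ovoid of $W(5,q)$ if and only if $\cS$ is a hyperbolic spread of $V'$. Every $(3,2)$-ovoid which contains $\cG_2(V')$ and is invariant under $\Sp(H)$ is of this form.
\end{theorem}

\begin{proof}
For a generator $U$ we have $U\cap V'=(U+H)^\perp$, and so
\[
\dim(U\cap V')=1+\dim(U\cap H).
\]
Therefore a generator which meets $H$ contains exactly one line of $\cG_2(V')$. By (\ref{eq_trace}), it contains no line of any $\cK_m$.

Every other generator $U$ meets $V'$ in a point $P$. By Lemma \ref{lem_lift}, it contains exactly one line of $\cK_m$ if $P\subseteq m$, and none otherwise. A line of $\cK_m$ determines $m$, because its projection on $V'$ is $m'$. Hence the number of members of $\cO_\cS$ in $U$ equals the number of lines of $\cS$ through $P$. Every point $P$ of $V'$ occurs here: take a hyperbolic line $m$ of $V'$ through $P$, a line $K\in\cK_m$, and $U=K\oplus P$. This proves the first statement.

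Now let $\cO$ be a $(3,2)$-ovoid containing $\cG_2(V')$, and let $K\in\cO\setminus\cG_2(V')$. No generator on $K$ meets $H$, since such a generator already contains a line of $\cG_2(V')$. Thus $K^\perp\cap H=0$, which means that $K$ projects bijectively onto $H$. So $K$ has the form (\ref{eq_graph}) for a linear map $\gamma:H\to V'$. As $K$ is totally isotropic, $\gamma$ multiplies the form by $-1$. Hence $\gamma(H)$ is a hyperbolic line, and $K\in\cK_m$ for $m=\gamma(H)^\perp\cap V'$. If $\cO$ is invariant under $\Sp(H)$, it contains the whole of $\cK_m$, and the second statement follows.
\end{proof}

For example, the Hall spread $\cS_{\{1\}}$ gives a $(3,2)$-ovoid made up of the $(q+1)(q^2+1)$ totally isotropic lines of the solid $H^\perp$, and of $q^3-q$ lines in each of $q^2+1$ solids through $H$. The total is $(q^2+1)(q^3+1)$, as it must be. The regular spread $\cS_\emptyset$ cannot be used, and the only obstacle is the norm class $\cR_1$.

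The generators containing a line of $\cG_2(V')$ are exactly those containing a point of $H$. Exchanging these lines for these points gives a smaller generalized ovoid.

\begin{corollary}
For every odd $q$, the polar space $W(5,q)$ has a generalized ovoid of size $q^5+1$, consisting of $q+1$ points and $q^5-q$ lines.
\end{corollary}

\section{Generalized ovoids of lines in $Q^+(9,q)$}\label{sec_5}

In this section $q$ is arbitrary. The quadric $Q^+(7,q)$ is known to have an ovoid when $q$ is even or $q\not\equiv1\pmod 3$, by Kantor \cite{kantor}, and when $q$ is prime, by Conway, Kleidman and Wilson \cite{ckw}. The recursive construction of \cite{dis} would produce a $(5,2)$-ovoid of $Q^+(9,q)$ from ovoids of $Q^+(9,q)$ and $Q^+(7,q)$, but no ovoid of $Q^+(9,q)$ is known. Splitting off a hyperbolic line shows that the second ingredient is enough.

\begin{theorem}\label{th_five}
If $Q^+(7,q)$ has an ovoid, then $Q^+(9,q)$ has a $(5,2)$-ovoid.
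\end{theorem}

\begin{proof}
Let $B$ be the bilinear form associated with the quadric. Write the underlying space as $V'\perp\<e_1,e_2\>$, where $V'$ carries $Q^+(7,q)$, the vectors $e_1,e_2$ are singular and $B(e_1,e_2)=1$. Let $O$ be an ovoid of $V'$, and fix a representative vector for each of its points. For distinct $o,o'\in O$ we have $B(o,o')\ne0$. For such a pair and $\lambda\in\Fq^*$, the line
\[
\ell(o,o',\lambda)=\<\,o+\lambda e_1,\ o'-\lambda^{-1}B(o,o')\,e_2\,\>
\]
is totally singular. We first show that these lines, together with the points of $O$, form a generalized ovoid.

Let $U$ be a generator and let $i\in\{1,2\}$. The space $(U\cap e_i^\perp)+\<e_i\>$ is a generator through $e_i$, so it equals $U_i\oplus\<e_i\>$ for a generator $U_i$ of $V'$. A vector $v\in V'$ lies in $U_i$ if and only if $v+\mu e_i\in U$ for some $\mu\in\Fq$. Let $o_i$ be the unique point of $O$ in $U_i$, and choose $\mu_i$ with $o_i+\mu_ie_i\in U$. If $\mu_1\mu_2=0$, then $U$ contains a point of $O$. Otherwise $B(o_1,o_2)=-\mu_1\mu_2\ne0$, so $o_1\ne o_2$ and $U$ contains $\ell(o_1,o_2,\mu_1)$.

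Any point of $O$ in $U$ lies in $U_1$, and hence equals $o_1$. Suppose that $U$ contains $\ell(o,o',\lambda)$. Then $o=o_1$ and $o'=o_2$. Moreover $e_1\notin U$, because $e_1$ is not orthogonal to the second spanning vector of this line. So $\lambda$ is determined by $U$, and $o_1\notin U$. Thus $U$ contains exactly one of our points and lines.

For each $o\in O$, the quotient $o^\perp/\<o\>$ carries a $Q^+(7,q)$. Following \cite{dis}, replace the point $\<o\>$ by the lines through it which correspond to an ovoid of this quotient. Each generator on $o$ contains exactly one of these lines, and no other generator contains any. The result is a $(5,2)$-ovoid.
\end{proof}

\end{document}
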